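\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{float}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title{Prime commutative power-associative nilalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a finite-dimensional commutative power-associative nilalgebra can be
prime, so that the ideal-theoretic form of Albert's problem has a negative answer.
We obtain continuous families of examples of nilindex four, the least possible, and
an example of dimension $20$ in which every nonzero ideal has codimension at most two.
\end{abstract}

\maketitle

\section*{Introduction}

Finite-dimensional associative, alternative and Jordan nilalgebras are nilpotent
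(see \cite{Schafer}). After Albert's work \cite{Albert}, the same was expected of
commutative power-associative nilalgebras. For such an algebra $A$ of finite
dimension there are three successively weaker properties to consider:
\begin{itemize}
\item[(a)] $A$ is nilpotent;
\item[(b)] there is a chain $A=I_0\supset I_1\supset\cdots\supset I_r=0$ of
\emph{ideals of $A$} with $I_k^2\subset I_{k+1}$ for all $k$;
\item[(c)] there is such a chain of \emph{subspaces}, that is, $A$ is solvable.
\end{itemize}

Property (a) holds up to dimension four \cite{GM}, and Suttles \cite{Suttles} showed
that it fails in dimension five. Whether (c) always holds is now known as
\emph{Albert's problem} \cite[Problem 1.1]{Dniester}. Over the complex numbers the
answer is positive when $\dim A\leq 9$ \cite{QG2} and when the nilindex is at least
$\dim A-3$ \cite{CHJP,QG1}. In the opposite direction, Naurazbekova and Umirbaev
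\cite{NU} have recently constructed a simple commutative algebra of dimension $15$ in
which multiplication by any element is a nilpotent operator. Their algebra is
neither nil nor power-associative.

Property (b) is the one which allows an induction on the radical through extensions
by ideals of square zero, as in Penico's proof of the Wedderburn principal theorem
for Jordan algebras \cite{Penico}. For Jordan algebras and for Lie algebras it is
equivalent to (c). Suttles' algebra has property (b), since its square is an ideal of
square zero. We call the question whether (b) always holds the
\emph{ideal-theoretic form of Albert's problem}. Equivalently: does every nonzero
finite-dimensional commutative power-associative nilalgebra contain a nonzero ideal
of square zero? We have not found this question stated separately in the literature,
and we know of no earlier answer to it.

We answer it in the negative. More precisely, we
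\begin{itemize}
\item give a general method for building commutative power-associative nilalgebras
from an algebra and a linear space of operators of cube zero (Section
\ref{S:general});
\item attach to every finite-dimensional simple commutative algebra $B$, over any
field of characteristic different from $2$, a prime commutative power-associative
nilalgebra $\cN(B)$ of nilindex four and dimension $6+43\dim B$ (Theorem
\ref{T:four}); no smaller nilindex is possible;
\item prove that $\cN(B)$ determines $B$, so that classifying these prime nilalgebras
includes classifying all simple commutative algebras (Theorem \ref{T:iso});
\item construct, in characteristic different from $2,3,5$, a prime commutative
power-associative nilalgebra of dimension $20$, all of whose nonzero ideals contain
one fixed ideal of dimension $18$ (Theorem \ref{T:twenty} and Table \ref{Tab:mult}).
\end{itemize}

These results do not settle Albert's problem itself. All our algebras are solvable,
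of derived length three. They show that a positive solution cannot be obtained by
finding an ideal of square zero in every nilalgebra.

\section{Notation and definitions}
\label{S:notation}

We work over a field $K$ of characteristic different from $2$. Algebras are
commutative and finite-dimensional, and need not be associative or unital. If $S$ and
$T$ are subspaces of an algebra $A$, then $ST$ is the span of the products $st$, and
$S^2=SS$. The \emph{derived series} is given by $A^{(0)}=A$ and
$A^{(k+1)}=(A^{(k)})^2$. Its terms need not be ideals of $A$. The algebra is
\emph{solvable} if this series reaches $0$.

We put $x^1=x$ and $x^{k+1}=x\,x^k$. An algebra is \emph{power-associative} if each
element generates an associative subalgebra. Such an algebra is a \emph{nilalgebra}
if $x^k=0$ for some $k$ and all $x$. The least such $k$ is its \emph{nilindex}.

A nonzero algebra $A$ is \emph{prime} if $IJ\neq0$ for all nonzero ideals $I,J$. A
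prime algebra does not have property (b), because the last nonzero term of a chain as
in (b) is an ideal of square zero. An algebra $B$ is \emph{simple} if $B^2\neq0$ and
its only ideals are $0$ and $B$. Since $B^2$ and the annihilator of $B$ are ideals,
we then have
\begin{equation}
\label{E:simple}
B^2=B\qquad\text{and}\qquad bB\neq0\ \text{ for every nonzero } b\in B.
\end{equation}

We use two classical theorems of Albert.

\begin{thm}
\label{T:Albert}
Let $A$ be a finite-dimensional commutative algebra over $K$.
\begin{enumerate}
\item If $\operatorname{char}K\neq2,3,5$ and $x^2x^2=x^4$ for all $x\in A$, then $A$
is power-associative \cite{AlbertPA,Albert}.
\item If $A$ is a Jordan nilalgebra, then $A$ is nilpotent
\cite[Chapter IV]{Schafer}.
\end{enumerate}
\end{thm}

The second statement gives a lower bound for the nilindex of a prime nilalgebra.
Suppose that $x^3=0$ for all $x\in A$. Comparing $(x+y)^3$ with $(x-y)^3$ gives
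$x^2y=-2x(xy)$. Hence the multiplications by $x$ and by $x^2$ commute, which is the
Jordan identity, and $A$ is nilpotent. Thus \emph{a prime commutative
power-associative nilalgebra has nilindex at least four}.

\section{A general construction of power-associative nilalgebras}
\label{S:general}

\subsection{Admissible pairs}

Let $Z$ be a vector space, $M$ a commutative algebra and $z\mapsto X_z$ a linear map
from $Z$ to $\operatorname{End}_K(M)$. We denote by $A(Z,M)$ the space $Z\oplus M$
with the commutative product
\[
(z+m)(z'+m')=X_zm'+X_{z'}m+mm'.
\]
In particular $M$ is an ideal containing $A(Z,M)^2$.

We say that $(Z,M)$ is \emph{admissible} if, for every operator $X=X_z$ and all
$m,n\in M$,
\begin{gather}
X^3=0, \tag{C1}\\
M^2\cdot M=0\qquad\text{and}\qquad X(M^2)\cdot M=0, \tag{C2}\\
4\,(Xm)(Xn)=(X^2m)\,n+m\,(X^2n)+X\big((Xm)\,n\big)+X\big(m\,(Xn)\big)+X^2(mn).
\tag{C3}
\end{gather}
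An admissible pair is \emph{special} if moreover $(Xm)(Xn)=0$ for all such $X,m,n$.

\begin{prop}
\label{P:general}
Let $(Z,M)$ be admissible and let $A=A(Z,M)$. Then $A^{(3)}=0$. Moreover:
\begin{enumerate}
\item if $\operatorname{char}K\neq2,3,5$, then $A$ is a power-associative nilalgebra
of nilindex at most $6$;
\item if $(Z,M)$ is special, then $A$ is a power-associative nilalgebra of nilindex
at most $4$.
\end{enumerate}
\end{prop}

\begin{proof}
We have $A^{(1)}\subset M$ and $A^{(2)}\subset M^2$, so $A^{(3)}=0$ by (C2). Let
$x=z+m$ and $X=X_z$. From (C1) and (C2) we obtain
\begin{align*}
x^2&=2Xm+m^2,\\
x^3&=2X^2m+X(m^2)+2\,m(Xm),\\
x^4&=X^2(m^2)+2X\big(m(Xm)\big)+2\,m(X^2m),\\
x^2x^2&=4\,(Xm)^2.
\end{align*}
Condition (C3) with $n=m$ therefore says that $x^4=x^2x^2=4(Xm)^2$.

In case (1), $A$ is power-associative by Theorem \ref{T:Albert}, and
$x^6=x^4x^2\in M^2\cdot M=0$.

In case (2) we have $x^4=0$. The elements $x^2$ and $x^3$ lie in $XM+M^2$, and the
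product of any two elements of this subspace is zero. Hence $t^k\mapsto x^k$
($k=1,2,3$) is a homomorphism from $tK[t]/(t^4)$ onto the subalgebra generated by
$x$. This subalgebra is therefore associative.
\end{proof}

\subsection{Tensoring with a simple algebra}

Let $B$ be any commutative algebra. We give $M\otimes B$ the product
$(m\otimes b)(n\otimes b')=mn\otimes bb'$ and the operators $X_z\otimes\mathrm{id}$.
For fixed $z$, each of the conditions above is multilinear in the elements of $M$.
Each has a single bracketing of these elements in all its terms. Evaluating on pure
tensors, we see that \emph{if $(Z,M)$ is admissible, or special, then so is
$(Z,M\otimes B)$}. No identity is required of $B$.

The next lemma will be the first step in describing ideals. Put
$M^Z=\bigcap_{z\in Z}\ker X_z$.

\begin{lemma}
\label{L:socle}
Suppose that all sufficiently long products of operators $X_z$ vanish. Suppose also
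that there is $e\in M$ with $eM=0$ and $X_ze\neq0$ for all $z\neq0$. If $B\neq 0$,
then every nonzero ideal $I$ of $A(Z,M\otimes B)$ contains a nonzero element of
$M^Z\otimes B$.
\end{lemma}

\begin{proof}
If $I$ contains an element $z+m$ with $z\neq0$, then it contains
$(z+m)(e\otimes b)=X_ze\otimes b$, which is nonzero for $b\neq0$. So in all cases $I$
contains a nonzero element of $M\otimes B$. Apply to it a longest product of
operators $X_z\otimes\mathrm{id}$ which does not kill it. The result lies in $I$ and
in the common kernel of these operators, which is $M^Z\otimes B$.
\end{proof}

\section{Prime nilalgebras of nilindex four}
\label{S:four}

\subsection{A special pair built from an exterior algebra}

Let $Z=K^6$, with basis $f_1,\dots,f_6$, and let $\int:\Lambda^6Z\to K$ be the linear
form with $\int f_1\wedge\cdots\wedge f_6=1$. Put $E_k=\Lambda^kZ$ and
\[
E=E_4\oplus E_5\oplus E_0\oplus E_1\oplus E_2,\qquad \dim E=15+6+1+6+15=43.
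\]
For $z\in Z$ we define an operator which moves each summand to the next one:
\[
X_z\alpha=
\begin{cases}
z\wedge\alpha&\text{if $\alpha$ lies in $E_4$, $E_0$ or $E_1$},\\
\int z\wedge\alpha\ \in E_0&\text{if }\alpha\in E_5,\\
0&\text{if }\alpha\in E_2.
\end{cases}
\]
The product of $E$ is $\alpha\beta=\alpha\wedge\beta\in E_4$ for
$\alpha,\beta\in E_2$, and is zero on all other pairs of summands. It is commutative.
Up to a factor $2$, the squaring map $E_2\to E_4$ is the classical Pfaffian adjoint
of $6\times6$ alternating matrices.

\begin{prop}
\label{P:E}
The pair $(Z,E)$ is admissible and special.
\end{prop}

\begin{proof}
Let $X=X_z$. Since $z\wedge z=0$, the operator $X^2$ vanishes on $E_4$, $E_0$, $E_1$
and $E_2$. It maps $E_5$ into $Kz\subset E_1$, which is killed by $X$. This gives
(C1). Next, $E^2=E_4$ and $X(E^2)\subset E_5$, which gives (C2).

Finally, every term of (C3) is zero. We have $(X^2m)n=m(X^2n)=0$ because
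$X^2E\subset E_1$, and $X^2(mn)=0$ because $mn\in E_4$. The component of $Xm$ in
$E_2$ lies in $z\wedge Z$. Hence $(Xm)(Xn)=0$. For the same reason $(Xm)n$ and
$m(Xn)$ lie in $z\wedge\Lambda^3Z\subset E_4$, which is killed by $X$.
\end{proof}

For a commutative algebra $B$ we set
\[
\cN(B)=A(Z,E\otimes B),\qquad N=E\otimes B,\qquad N_k=E_k\otimes B.
\]
The ideal $N$ annihilates $N_0$, $N_1$, $N_4$ and $N_5$. So if
$a_1,\dots,a_6\in\cN(B)$ have components $z_1,\dots,z_6$ in $Z$, then for all
$b,b'\in B$
\begin{equation}
\label{E:recover}
a_1\Big(a_2\Big(\big[a_3\big(a_4(1\otimes b)\big)\big]\,
\big[a_5\big(a_6(1\otimes b')\big)\big]\Big)\Big)
=\Big(\int z_1\wedge\cdots\wedge z_6\Big)\;1\otimes bb'.
\end{equation}

\subsection{The ideals of $\cN(B)$}

\begin{thm}
\label{T:four}
Let $B$ be a simple commutative algebra over a field of characteristic different from
$2$. Then $\cN(B)$ is a prime commutative power-associative nilalgebra of nilindex
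four and dimension $6+43\dim B$. Its nonzero ideals are exactly the subspaces
containing $\cN(B)^2=N$.

In particular, $B=K$ gives a prime nilalgebra of dimension $49$.
\end{thm}

\begin{proof}
By Propositions \ref{P:general} and \ref{P:E}, $\cN(B)$ is power-associative and
satisfies $x^4=0$. Take $x=z+\alpha\otimes b$ with $\alpha\in E_5$,
$\int z\wedge\alpha=1$ and $b\neq0$. Then $x^3=2\,z\otimes b\neq0$, so the nilindex
is four. Since $B^2=B$, we have
\begin{equation}
\label{E:cycle}
ZN_0=N_1,\quad ZN_1=N_2,\quad N_2N_2=N_4,\quad ZN_4=N_5,\quad ZN_5=N_0.
\end{equation}
Thus $\cN(B)^2=N$, and every subspace containing $N$ is an ideal.

Conversely, let $I$ be a nonzero ideal and put $J=\{b\in B : 1\otimes b\in I\}$. By
\eqref{E:recover}, $J$ is an ideal of $B$. We show that $J\neq0$.

For $k\leq5$, no nonzero element of $\Lambda^kZ$ has zero exterior product with all
of $Z$. Hence $E^Z=E_2$. Lemma \ref{L:socle} applies with $e=1\in E_0$, so $I$
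contains a nonzero element
\[
m=\sum_{i<j}(f_i\wedge f_j)\otimes b_{ij}.
\]
Choose $i<j$ with $b_{ij}\neq0$, and let $p,q,r,s$ be the four remaining indices. By
\eqref{E:simple} there is $b'\in B$ with $b_{ij}b'\neq0$. The element
\[
f_p\Big(f_q\big(m\cdot((f_r\wedge f_s)\otimes b')\big)\Big)=\pm\,1\otimes b_{ij}b'
\]
lies in $I$, so $J\neq0$.

As $B$ is simple, $J=B$. This means that $N_0\subset I$, and \eqref{E:cycle} gives
$N\subset I$. The product of any two nonzero ideals therefore contains
$N^2=N_4\neq0$, and $\cN(B)$ is prime.
\end{proof}

\begin{cor}
The ideal-theoretic form of Albert's problem has a negative answer over every field
of characteristic different from $2$. The least nilindex of a counterexample is four.
\end{cor}

\subsection{Continuous families}

\begin{thm}
\label{T:iso}
Let $B$ and $B'$ be simple commutative algebras. Then $\cN(B)\simeq\cN(B')$ if and
only if $B\simeq B'$.
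\end{thm}

\begin{proof}
An isomorphism $B\to B'$ clearly induces an isomorphism $\cN(B)\to\cN(B')$. For the
converse, note that in $A=\cN(B)$ we have
\[
N=A^2,\qquad N_4=N^2,\qquad N_5=AN_4,\qquad N_0=AN_5 .
\]
An isomorphism $\varphi:\cN(B)\to\cN(B')$ therefore respects these four subspaces. It
induces an element $g\in\mathrm{GL}(Z)$ on the quotients $A/A^2\simeq Z$. It also
induces a linear bijection $\psi:B\to B'$, defined by
$\varphi(1\otimes b)=1\otimes\psi(b)$. Applying $\varphi$ to \eqref{E:recover} with
$a_i=f_i$, we find $\psi(bb')=(\det g)\,\psi(b)\psi(b')$. Hence $(\det g)\,\psi$ is
an isomorphism of algebras.
\end{proof}

Assume that $K$ is algebraically closed. The commutative products on $K^n$ form a
vector space of dimension $n^2(n+1)/2$. Having an ideal of a given dimension is a
closed condition, because Grassmannians are complete. So the simple products form an
open subset. It is not empty: the algebra with basis $(b_i)_{i\in\mathbb Z/n}$ and
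products $b_i^2=b_{i+1}$, $b_ib_j=0$ for $i\neq j$, is simple. Isomorphism classes are
orbits of $\mathrm{GL}_n$, of dimension at most $n^2$. We have proved:

\begin{cor}
Over an algebraically closed field of characteristic different from $2$, the
isomorphism classes of prime commutative power-associative nilalgebras of nilindex
four and dimension $6+43n$ depend on at least $n^2(n-1)/2$ parameters.
\end{cor}

\section{A prime nilalgebra of dimension 20}
\label{S:twenty}

The smallest nonzero ideal of $\cN(B)$ has codimension six. A simple nilalgebra,
whose existence is equivalent to a negative answer to Albert's problem, would
correspond to codimension zero. We now reach codimension two, by letting the terms of
(C3) cancel one another. In this section $\operatorname{char}K\neq2,3,5$.

\subsection{The multiplication table}

Let $Z=K^2$, with a nonzero alternating form $\omega$. Put
$M=M_0\oplus M_1\oplus\cdots\oplus M_{11}$. For even $i$, $M_i$ is a line with basis
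$e_i$. For odd $i$, $M_i$ is a copy of $Z$, and $u_i$ denotes the copy in $M_i$ of a
vector $u\in Z$. Thus $\dim M=18$. Symbols with an index outside $\{0,\dots,11\}$
stand for $0$. We define
\[
X_z\,e_i=z_{i+1},\qquad X_z\,u_i=\omega(z,u)\,e_{i+1}.
\]
These are the operators of Suttles' example \cite{Suttles}, in the symplectic form
used in \cite[\S 3.1]{NU}, spread along a chain. They satisfy
\begin{equation}
\label{E:X2}
X_z^2\,e_i=0,\qquad X_z^2\,u_i=\omega(z,u)\,z_{i+2},\qquad X_z^3=0.
\end{equation}

We give $M$ the commutative product of Table \ref{Tab:mult}.

\begin{table}[H]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|l|}
\hline
\textbf{Values in}&\textbf{Nonzero products} ($u,v\in Z$)\\ \hline\hline
$M_0$&$e_6e_{10}=-5e_0,\qquad e_8e_8=10e_0,\qquad u_7v_9=-20\,\omega(u,v)\,e_0$\\ \hline
$M_1$&$u_7e_{10}=-7u_1,\qquad u_9e_8=10u_1,\qquad u_{11}e_6=-3u_1$\\ \hline
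$M_2$&$u_7v_{11}=3\,\omega(u,v)\,e_2$\\ \hline
$M_3$&$u_9e_{10}=2u_3,\qquad u_{11}e_8=-2u_3$\\ \hline
$M_4$&$u_9v_{11}=2\,\omega(u,v)\,e_4$\\ \hline
\end{tabular}
\vspace{0.25cm}
\caption{The product of $M$. Products not obtained from these by commutativity are
zero.}
\label{Tab:mult}
\end{table}

\begin{prop}
\label{P:M}
The pair $(Z,M)$ is admissible.
\end{prop}

\begin{proof}
Let $X=X_z$. Condition (C1) is part of \eqref{E:X2}. Both $M^2$ and $X(M^2)$ lie in
$M_0\oplus\cdots\oplus M_5$, which annihilates $M$. This gives (C2).

To check (C3), write
\[
e_ie_j=a_{i,j}\,e_{i+j-16},\qquad
u_iv_j=b_{i,j}\,\omega(u,v)\,e_{i+j-16},\qquad
u_ie_j=c_{i,j}\,u_{i+j-16}.
\]
The coefficients are read from Table \ref{Tab:mult}, with $a_{j,i}=a_{i,j}$ and
$b_{j,i}=-b_{i,j}$. All others, including those with an index larger than $11$, are
zero. Since (C3) is bilinear and symmetric in $m$ and $n$, there are three cases.

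If $m=e_i$ and $n=e_j$, then every term of (C3) vanishes, by \eqref{E:X2} and
$\omega(z,z)=0$.

If $m=u_i$ and $n=v_j$, then $X^2(mn)=0$. The other terms are multiples of
$\omega(z,u)\,\omega(z,v)\,e_{i+j-14}$. Taking the coefficients in the order in which
the terms occur in (C3), we must check that
\begin{equation}
\label{E:I}
4a_{i+1,j+1}=b_{i+2,j}-b_{i,j+2}+c_{j,i+1}+c_{i,j+1}\qquad(i,j\text{ odd}).
\end{equation}
This equation is symmetric in $i$ and $j$.

If $m=u_i$ and $n=e_j$, then $m(X^2n)=0$. The other terms are multiples of
$\omega(z,u)\,z_{i+j-14}$, and we must check that
\begin{equation}
\label{E:II}
4c_{j+1,i+1}=c_{i+2,j}+a_{i+1,j}-b_{i,j+1}+c_{i,j}
\qquad(i\text{ odd},\ j\text{ even}).
\end{equation}

Table \ref{Tab:check} lists every instance of \eqref{E:I} with $i\leq j$, and every
instance of \eqref{E:II}, in which some coefficient is nonzero. All of them hold.
\end{proof}

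\begin{table}[H]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|l||c|l|}
\hline
$(i,j)$&\textbf{Equation \eqref{E:I}}&$(i,j)$&\textbf{Equation \eqref{E:II}}\\
\hline\hline
$(5,9)$ &$-20=-20+0+0+0$&$(5,10)$&$-12=-7-5+0+0$\\ \hline
$(7,7)$ &$40=20+20+0+0$ &$(7,8)$ &$40=10+10+20+0$\\ \hline
$(5,11)$&$0=3+0-3+0$    &$(9,6)$ &$-28=-3-5-20+0$\\ \hline
$(7,9)$ &$0=0-3+10-7$   &$(7,10)$&$-8=2+0-3-7$\\ \hline
$(7,11)$&$0=2+0-2+0$    &$(9,8)$ &$8=-2+0+0+10$\\ \hline
$(9,9)$ &$0=-2-2+2+2$   &$(11,6)$&$0=0+0+3-3$\\ \hline
        &               &$(9,10)$&$0=0+0-2+2$\\ \hline
        &               &$(11,8)$&$0=0+0+2-2$\\ \hline
\end{tabular}
\vspace{0.25cm}
\caption{Verification of condition (C3).}
\label{Tab:check}
\end{table}

\subsection{The ideals}

For a commutative algebra $B$ we set $\cP(B)=A(Z,M\otimes B)$.

\begin{thm}
\label{T:twenty}
Let $B$ be a simple commutative algebra over a field of characteristic different from
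$2,3,5$. Then $\cP(B)$ is a prime commutative power-associative nilalgebra of
dimension $2+18\dim B$ and nilindex at most six. Its nonzero ideals are exactly the
subspaces containing $\cP(B)^2=M\otimes B$, which has codimension two.

In particular, $\cP(K)$ is a prime nilalgebra of dimension $20$.
\end{thm}

\begin{proof}
By Propositions \ref{P:general} and \ref{P:M}, $\cP(B)$ is power-associative and
satisfies $x^6=0$. Note that $Z\cdot(M_i\otimes b)=M_{i+1}\otimes b$ for $i\leq10$
and $b\in B$.

Let $I$ be a nonzero ideal and put $J=\{b\in B: e_4\otimes b\in I\}$. If $b\in J$,
then multiplying seven times by elements of $Z$ gives $M_{11}\otimes b\subset I$.
Moreover
\begin{equation}
\label{E:return}
(u_9\otimes b')(v_{11}\otimes b)=2\,\omega(u,v)\;e_4\otimes bb'.
\end{equation}
Hence $bb'\in J$ for all $b'\in B$, so $J$ is an ideal of $B$.

We have $M^Z=M_{11}$, and Lemma \ref{L:socle} applies with $e=e_0$. So $I$ contains
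an element $v_{11}\otimes b+u_{11}\otimes b''$, where $(u,v)$ is a basis of $Z$ and
$b\neq0$. By \eqref{E:simple} there is $b'\in B$ with $bb'\neq0$. Multiplying by
$u_9\otimes b'$ and using \eqref{E:return}, we find that $bb'\in J$. Thus $J\neq0$,
and so $J=B$.

It follows that $M_i\otimes B\subset I$ for all $i\geq4$. Since $e_8e_8=10e_0$ and
$B^2=B$, we get $M_0\otimes B\subset I$, and then $M\otimes B\subset I$.

Applied to the nonzero ideal $\cP(B)^2\subset M\otimes B$, this shows that
$\cP(B)^2=M\otimes B$. In particular every subspace containing $M\otimes B$ is an
ideal. Finally, the product of any two nonzero ideals contains
$(M\otimes B)^2\neq0$, so $\cP(B)$ is prime.
\end{proof}

The derived series of $\cP(K)$ has terms of dimensions $20$, $18$, $7$ and $0$. Its
term $M^2=M_0\oplus\cdots\oplus M_4$ has square zero but is not an ideal: the ideal
it generates is all of $M$. We do not know whether $20$ is the least dimension of a
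prime commutative power-associative nilalgebra.

\end{document}
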